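\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\SM}{\mathbb{S}M}
\newcommand{\sm}{\mathbb{S}\!\!\!/\,\!}
\newcommand{\D}{D\!\!\!\!/\,}
\newcommand{\nb}{\nabla\!\!\!\!/\,}
\newcommand{\mult}{\gamma\!\!\!/}
\newcommand{\eps}{\varepsilon}
\renewcommand{\qedsymbol}{q.e.d.}

\begin{document}

\title[An elementary proof of the holographic principle]{An elementary proof of
the holographic principle for parallel spinor fields}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $M$ be a compact connected Riemannian spin manifold of dimension $n+1$ with
non-negative scalar curvature, whose boundary has mean curvature $H>0$. Hijazi
and Montiel proved that, once the boundary metric is multiplied by $H^2$, its
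first non-negative Dirac eigenvalue is at least $n/2$, with equality exactly
when $M$ carries a non-zero parallel spinor. We give a short proof of this
theorem, including the description of the eigenspace and the connectedness of
the boundary, which does not use the theory of elliptic boundary problems. The
estimate and its equality case are read off from one identity, applied to
smooth spinors that are only approximately harmonic. The existence of such
spinors is proved by a reflection and a convolution.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{HM}, Hijazi and Montiel found that the parallel spinors of a compact
manifold can be detected in a Dirac spectrum of its boundary. With the notation
recalled in Section \ref{prelim}, their main theorem \cite[Theorem 2]{HM} is
the following.

\begin{theorem}\label{main}
Let $M$ be a compact connected Riemannian spin manifold of dimension $n+1\ge2$
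with scalar curvature $R\ge0$, whose boundary $\Sigma\neq\emptyset$ has inward
mean curvature $H>0$. Let $\D_H$ be the Dirac operator of $\Sigma$ for the
metric $H^2\langle\;,\;\rangle$. Then its first non-negative eigenvalue
satisfies
\[
\lambda_1(\D_H)\ge\frac n2 ,
\]
with equality if and only if $M$ carries a non-zero parallel spinor. When
equality holds, $\Sigma$ is connected and the eigenspace is
\[
\big\{H^{-\frac{n-1}2}\psi_{|\Sigma}\;:\;\psi\in\Gamma(\SM),\ \nabla\psi=0\big\}.
\]
\end{theorem}

Shi and Tam \cite{ST} had shown that $\int_\Sigma H\le\int_\Sigma H_0$ when
$\Sigma$ is isometric to a strictly convex Euclidean hypersurface with mean
curvature $H_0$. Theorem \ref{main} leads to a weaker inequality that needs no
convexity \cite[Theorem 3]{HM}.

\begin{theorem}\label{integral}
Let $M$ be as in Theorem \ref{main}. Suppose that $\Sigma$ has an isometric and
isospin immersion, with mean curvature $H_0$, into a connected Riemannian spin
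manifold $M_0$ of dimension $n+1$ that carries a non-zero parallel spinor. Then
\begin{equation}\label{holo}
\int_\Sigma H\,d\Sigma\le\int_\Sigma\frac{H_0^2}{H}\,d\Sigma .
\end{equation}
Equality holds if and only if the shape operators of $\Sigma$ in $M$ and in
$M_0$ agree, for a suitable choice of the unit normal in $M_0$, and then
$\Sigma$ is connected.
\end{theorem}

The proof of Theorem \ref{main} in \cite{HM} solves the Dirac equation under
the two MIT bag boundary conditions. This requires their ellipticity, the
Fredholm theory and boundary regularity of \cite{BB}, and a unique continuation
theorem. Each condition gives an integral inequality, the two are added, and
the equality case is analysed afterwards. The shortest proof we know of follows
from the extension lemma of Cecchini, Hirsch and Zeidler
\cite[Lemma 3.1 and Proposition 3.2]{CHZ}, which has precursors in
\cite{HMZ,R1}. It applies the Fredholm alternative of \cite{BB} to a non-local
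boundary problem of Atiyah--Patodi--Singer type and to its adjoint. The recent
related estimates of B\"ar \cite{Ba} and Raulot \cite{R2} rely on \cite{BB} as
well.

Our purpose is to prove Theorem \ref{main} without this theory. There are two
steps. Lemma \ref{identity} writes $\int_M|D\psi|^2$, for suitable smooth
spinors $\psi$, as a sum of non-negative terms, whose vanishing gives the
estimate and its equality case at once. Proposition \ref{almost} shows that
this integral can be made arbitrarily small. Both are proved in full. We need
no ellipticity criterion, Fredholm operator, spectral projection, elliptic
regularity theorem or unique continuation, and no compactness argument.

The ingredients have a history. The cancellation of cross terms in Lemma
\ref{identity} is the one used in \cite{CHZ}; here it is combined with the
local boundary condition of \cite{HM}. Proposition \ref{almost} is an instance
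of the identity of weak and strong solutions, due to Friedrichs \cite{F} and
Lax and Phillips \cite{LP}, and the reflection in its proof is the local form
of the invertible double \cite[Chapter 9]{BW}. Parallel spinors are obtained as
limits of almost harmonic ones in \cite{R2}, where the latter are supplied by
\cite{BB}. The argument for connectedness and the test spinor for Theorem
\ref{integral} are those of \cite{HM}. Our contribution is to combine these
ideas so that no boundary problem has to be solved.

\section{Preliminaries on spin manifolds with boundary}\label{prelim}

From now on $M$ is as in Theorem \ref{main}. We write $\SM$, $\gamma$, $\nabla$
and $D$ for its spinor bundle, Clifford multiplication, connection and Dirac
operator, and $(\;,\;)$, $\|\;\|$ for the $L^2$ product and norm over $M$.
Sections in $\Gamma(\cdot)$ are smooth up to the boundary. Let $N$ be the
inward unit normal, $A=-\nabla N$ the shape operator and
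$H=\frac1n\operatorname{trace}A$. The facts in this section are standard (see
\cite{LM,HMZ}).

The bundle $\sm\Sigma=\SM_{|\Sigma}$ has the Clifford multiplication and
connection
\begin{equation}\label{gauss}
\mult(X)=\gamma(X)\gamma(N),\qquad \nb_X=\nabla_X-\tfrac12\mult(AX).
\end{equation}
Its Dirac operator $\D$ is the intrinsic operator $D_\Sigma$ for $n$ even, and
$D_\Sigma\oplus(-D_\Sigma)$ for $n$ odd. It is formally selfadjoint, and for
$\psi\in\Gamma(\SM)$,
\begin{equation}\label{dirac}
\D\psi=\frac n2H\psi-\gamma(N)D\psi-\nabla_N\psi\qquad\text{on }\Sigma .
\end{equation}
The selfadjoint involution $J=i\gamma(N)$ of $\sm\Sigma$ is $\nb$-parallel and
anticommutes with each $\mult(X)$. Hence
\begin{equation}\label{anti}
\D J=-J\D .
\end{equation}
Its eigenprojections are $P_\pm=\frac12(\mathrm{Id}\pm J)$.

Conformal covariance \cite{Hi} states that
\begin{equation}\label{conformal}
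\D_H\big(H^{-\frac{n-1}2}\varphi\big)=H^{-\frac{n+1}2}\D\varphi,
\qquad\varphi\in\Gamma(\sm\Sigma).
\end{equation}
So the eigenspinors of $\D_H$ with eigenvalue $\lambda$ are the fields
$H^{-\frac{n-1}2}\varphi$ with
\begin{equation}\label{eigen}
\D\varphi=\lambda H\varphi .
\end{equation}

We also use the Poincar\'e inequality
\begin{equation}\label{poincare}
\|\psi\|^2\le C\Big(\|\nabla\psi\|^2+\int_\Sigma|\psi|^2\,d\Sigma\Big),
\qquad\psi\in\Gamma(\SM).
\end{equation}
Indeed, $M$ is connected with non-empty boundary, so its volume form is exact
and there is a vector field $Z$ with $\operatorname{div}Z=1$. With $c=\max|Z|$,
the divergence theorem for $|\psi|^2Z$ gives
$\|\psi\|^2\le2c\|\psi\|\,\|\nabla\psi\|+c\int_\Sigma|\psi|^2$, and
\eqref{poincare} follows.

\section{A Reilly identity for eigenspinors of the boundary}

Integrating the Schr\"odinger--Lichnerowicz formula $D^2=\nabla^*\nabla+R/4$
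and using \eqref{dirac} gives the usual spinorial Reilly formula: for
$\psi\in\Gamma(\SM)$,
\begin{equation}\label{reilly}
\|D\psi\|^2=\|\nabla\psi\|^2+\frac14(R\psi,\psi)
+\int_\Sigma\Big(\frac n2H|\psi|^2-\langle\D\psi,\psi\rangle\Big)d\Sigma .
\end{equation}

\begin{lemma}\label{identity}
Let $\varphi\in\Gamma(\sm\Sigma)$ satisfy \eqref{eigen} with $\lambda\in\R$,
and let $P$ be one of $P_+$, $P_-$. If $\psi\in\Gamma(\SM)$ and
$P\psi=P\varphi$ on $\Sigma$, then
\begin{equation}\label{key}
\begin{split}
\|D\psi\|^2={}&\|\nabla\psi\|^2+\frac14(R\psi,\psi)\\
&+\Big(\frac n2-\lambda\Big)\int_\Sigma H|\psi|^2\,d\Sigma
+\lambda\int_\Sigma H|\psi-\varphi|^2\,d\Sigma .
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
The field $\eta=\psi_{|\Sigma}-\varphi$ lies in one eigenbundle of $J$. By
\eqref{anti}, $\D\eta$ lies in the other, so $\langle\D\eta,\eta\rangle=0$.
Since $\D-\lambda H$ is formally selfadjoint and annihilates $\varphi$,
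\[
\int_\Sigma\langle(\D-\lambda H)\psi,\psi\rangle
=\int_\Sigma\langle(\D-\lambda H)\eta,\eta\rangle
=-\lambda\int_\Sigma H|\eta|^2 .
\]
Insert this in \eqref{reilly}.
\end{proof}

\section{Almost harmonic spinors under a local boundary condition}
\label{approx}

We first recall Friedrichs' lemma on mollifiers \cite{F}, with its usual proof.
Fix a smooth radial function $\rho$ of integral one supported in the unit ball
of $\R^d$, and put $\rho_\eps(y)=\eps^{-d}\rho(y/\eps)$.

\begin{lemma}\label{friedrichs}
Let $L=\sum_ja_j\partial_j+b$ be an operator on an open ball of $\R^d$, where
the matrices $a_j$ are Lipschitz and $b\in L^\infty$. If $u\in L^2$ has compact
support in the ball and the distribution $Lu$ is in $L^2$, then
$L(\rho_\eps*u)\to Lu$ in $L^2$ as $\eps\to0$.
\end{lemma}

\begin{proof}
The operator $u\mapsto L(\rho_\eps*u)-\rho_\eps*Lu$ has the integral kernel
\[
\sum_j\big(a_j(y)-a_j(z)\big)\partial_j\rho_\eps(y-z)
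+\Big(\sum_j\partial_ja_j(z)+b(y)-b(z)\Big)\rho_\eps(y-z).
\]
This kernel is $O(\eps^{-d})$ and vanishes for $|y-z|>\eps$, so these operators
are uniformly bounded on $L^2$. They tend to zero on test functions, hence on
$u$. Finally, $\rho_\eps*Lu\to Lu$.
\end{proof}

\begin{proposition}\label{almost}
Let $\varphi\in\Gamma(\sm\Sigma)$ and let $P$ be one of $P_+$, $P_-$. There are
$\psi_k\in\Gamma(\SM)$ with $P\psi_k=P\varphi$ on $\Sigma$ and
$\|D\psi_k\|\to0$.
\end{proposition}

\begin{proof}
We take $P=P_+$; for $P_-$, replace $J$ by $-J$ throughout. Let
\[
V=\{v\in\Gamma(\SM)\;:\;Jv=-v\ \text{on }\Sigma\}.
\]
It suffices to show that $DV$ is dense in $L^2$. Indeed, we then extend
$\varphi$ smoothly to $M$, choose $v_k\in V$ with $Dv_k\to D\varphi$, and set
$\psi_k=\varphi-v_k$.

So let $\Phi\in L^2$ be orthogonal to $DV$. We shall find
$\Phi_\eps\in\Gamma(\SM)$ with
\begin{equation}\label{goal}
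J\Phi_\eps=\Phi_\eps\ \text{on }\Sigma,\qquad
\|\Phi_\eps-\Phi\|\to0,\qquad\|D\Phi_\eps\|\to0 .
\end{equation}
Lemma \ref{identity}, with zero boundary spinor and $\lambda=0$, then gives
$\|\nabla\Phi_\eps\|\to0$ and $\int_\Sigma H|\Phi_\eps|^2\to0$. Thus $\Phi=0$
by \eqref{poincare}, as required.

Take a finite partition of unity subordinate to small charts. For each of its
members $f$, put $u=f\Phi$ and $w=\gamma(\nabla f)\Phi$. From $(\Phi,D(fv))=0$
we get
\begin{equation}\label{weak}
(u,Dv)=(w,v)\qquad\text{for all }v\in V .
\end{equation}
The fields $u$ add up to $\Phi$ and the fields $w$ add up to $0$. So
\eqref{goal} follows once we have smooth $u_\eps$ with $Ju_\eps=u_\eps$ on
$\Sigma$, $u_\eps\to u$ and $Du_\eps\to w$ in $L^2$. On each chart we
trivialize $\SM$ by a unitary frame multiplied by $(\det g_{ij})^{-1/4}$, which
makes the $L^2$ product Euclidean. On an interior chart, \eqref{weak} says that
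$Du=w$, and $u_\eps=\rho_\eps*u$ works by Lemma \ref{friedrichs}.

At the boundary we use Fermi coordinates $(x,t)$ on a half-ball, $t\ge0$ being
the distance to $\Sigma$. We take the spinor frame associated with an
orthonormal frame containing $\partial_t$, so that $\nu=\gamma(\partial_t)$ and
$J=i\nu$ are constant matrices. Then
\[
D=\nu\,\partial_t+T_t,\qquad T_t=\sum_{j=1}^na_j(x,t)\,\partial_j+b(x,t).
\]
The matrices $a_j=\gamma(\nabla x_j)$ anticommute with $J$, because
$\nabla x_j\perp\partial_t$. Each $T_t$ is formally selfadjoint, because $D$
and $\nu\partial_t$ are. Setting $T_{-t}=-JT_tJ$ for $t>0$ therefore extends
$D$ to a formally selfadjoint operator $L=\nu\partial_t+T_t$ on the whole ball.
Its leading coefficients $\nu$ and $a_j(x,|t|)$ are Lipschitz, its term of
order zero is bounded, and it anticommutes with the unitary reflection
\[
(\sigma\xi)(x,t)=J\xi(x,-t).
\]

Extend $u$ and $w$ to the ball so that $\sigma u=u$ and $\sigma w=-w$. If $\xi$
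is a test function on the ball, the restriction $v$ of $\xi-\sigma\xi$ to
$\{t\ge0\}$ belongs to $V$. Folding the lower half-ball onto the upper one by
$\sigma$ and using \eqref{weak}, we find
\[
\int\langle u,L\xi\rangle=\int_{t>0}\langle u,Dv\rangle
=\int_{t>0}\langle w,v\rangle=\int\langle w,\xi\rangle .
\]
Thus $Lu=w$. By Lemma \ref{friedrichs}, the smooth fields $u_\eps=\rho_\eps*u$
satisfy $u_\eps\to u$ and $Du_\eps\to w$ on $\{t\ge0\}$. As $\rho$ is radial,
$\sigma u_\eps=u_\eps$, which at $t=0$ reads $Ju_\eps=u_\eps$.
\end{proof}

\section{The holographic principle and the integral inequality}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\varphi\not\equiv0$ solve \eqref{eigen} with $0\le\lambda\le\frac n2$.
Choose $P\in\{P_+,P_-\}$ with $P\varphi\not\equiv0$, and take $\psi_k$ from
Proposition \ref{almost}. Since $R\ge0$, and $|\psi_k|\ge|P\varphi|$ on
$\Sigma$, identity \eqref{key} gives
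\[
\|\nabla\psi_k\|^2+\Big(\frac n2-\lambda\Big)\int_\Sigma H|P\varphi|^2
+\lambda\int_\Sigma H|\psi_k-\varphi|^2\le\|D\psi_k\|^2\longrightarrow0 .
\]
The three terms on the left are non-negative, and the second does not depend on
$k$. Hence $\lambda=\frac n2$, which proves that $\lambda_1(\D_H)\ge\frac n2$.

The other two terms show that $\nabla\psi_k\to0$ in $L^2(M)$ and
$\psi_k\to\varphi$ in $L^2(\Sigma)$. By \eqref{poincare} applied to
$\psi_k-\psi_l$, the sequence converges in $W^{1,2}$ to a spinor $\psi$ with
$\nabla\psi=0$ and trace $\varphi$. In a local frame, $\nabla\psi=0$ expresses
the first derivatives of $\psi$ as smooth matrices times $\psi$. So $\psi$ lies
in every $W^{m,2}$ and is smooth on $M$. Thus each solution of \eqref{eigen}
with $\lambda=\frac n2$ is the restriction of a parallel spinor.

Conversely, a non-zero parallel spinor vanishes nowhere, and by \eqref{dirac}
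its restriction solves \eqref{eigen} with $\lambda=\frac n2$. This settles the
equality case and identifies the eigenspace. The product of such a restriction
with the indicator function of a component of $\Sigma$ is again a non-zero
solution. It therefore vanishes nowhere, and $\Sigma$ is connected.
\end{proof}

\begin{remark}
Proposition \ref{almost} says less than the existence result in \cite{HM},
which produces an exactly harmonic spinor and needs no curvature assumption. A
reader willing to quote that result can omit Section \ref{approx}, inequality
\eqref{poincare} and the passage to the limit. The proof then reduces to
\eqref{key} with its left-hand side equal to zero.
\end{remark}

For completeness, we deduce the integral inequality.

\begin{proof}[Proof of Theorem \ref{integral}]
Let $A_0$ be the shape operator of the immersion. By \eqref{gauss} for $M_0$, a
parallel spinor of unit length on $M_0$ induces $\varphi\in\Gamma(\sm\Sigma)$
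with
\[
|\varphi|=1,\qquad\nb_X\varphi=-\tfrac12\mult(A_0X)\varphi,\qquad
\D\varphi=\tfrac n2H_0\varphi .
\]
Put $\varphi_H=H^{-\frac{n-1}2}\varphi$. By \eqref{conformal}, the squared
norms of $\varphi_H$ and $\D_H\varphi_H$ for the conformal measure $H^nd\Sigma$
are $\int_\Sigma H$ and $\frac{n^2}4\int_\Sigma H_0^2/H$. By Theorem \ref{main}
and \eqref{anti}, $\D_H$ has no eigenvalue in $(-\frac n2,\frac n2)$. Expanding
$\varphi_H$ in eigenspinors gives \eqref{holo}.

If equality holds, only the eigenvalues $\pm\frac n2$ occur in this expansion.
By Theorem \ref{main} and \eqref{anti}, $\Sigma$ is connected and
$\varphi=\psi+J\chi$ on $\Sigma$, with $\psi$ and $\chi$ parallel on $M$.
Applying $\D$ and writing $q=H_0/H$, we obtain
\[
(1-q)\psi=(1+q)J\chi .
\]
The lengths $|\psi|$ and $|\chi|$ are constant and not both zero, so $q$ takes
at most two values. Hence $q$ is constant, and equality in \eqref{holo} forces
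$q=\pm1$. If $q=1$ then $\varphi=\psi$, and if $q=-1$ then $\varphi=J\chi$. In
both cases \eqref{gauss} gives $\nb_X\varphi=-\frac q2\mult(AX)\varphi$, so
$A_0=qA$. Conversely, $A_0=\pm A$ gives $H_0^2=H^2$, and so equality in
\eqref{holo}.
\end{proof}

\end{document}
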